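\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gld}{\gl_d}
\newcommand{\gls}{\gl_{\diamondsuit}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\oD}{\overline{\mathcal D}}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\bga}{\boldsymbol\gamma}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\pa}{\partial}
\newcommand{\pz}{\partial_z}
\newcommand{\zpz}{(\!(z^{-1},\partial_z^{-1})\!)}
\newcommand{\zw}{(\!(z^{-1},w^{-1})\!)}
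\newcommand{\Cz}{\mathbb C(\!(z^{-1})\!)}
\newcommand{\Ad}{\mathcal A_d^{\w,\bxi}(\z,\bga)}
\newcommand{\As}{\mathcal A_{p+m|q+n}^{\z,\bga}(\w,\bxi)}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Gaudin duality via Cramer's rule]{The duality of Gaudin models with irregular singularities via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Cheong and Lam's duality of $(\gld,\gl_{p+m|q+n})$ for Gaudin models with irregular singularities. Up to scalar factors, both generating operators are obtained from one Berezinian with supercommuting entries by ordering its variables. The main point is that this ordering preserves Cramer's rule. The proof uses neither Manin matrices nor the Feigin--Frenkel center.
\end{abstract}

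\maketitle

\section{Introduction}

Mukhin, Tarasov, and Varchenko \cite{MTV} prove that the Gaudin models for $\gld$ and $\gl_m$ have the same algebra of Hamiltonians on the polynomials in $dm$ variables. There are fermionic and super versions of this duality \cite{CL2, HM, TU}, and Vicedo and Young \cite{VY} extend it to the models with irregular singularities of \cite{FFTL, Ry}. Cheong and Lam \cite{CL1} allow both odd variables and irregular singularities. The purpose of this paper is to give a simpler proof of their theorem.

Let us state it. Let $\Ad$ be the Gaudin algebra for $\gld$ with singularities of orders $\gamma_s$ at points $z_s$, and let $\As$ be the Gaudin algebra for $\gl_{p+m|q+n}$ with singularities of orders $\xi_s$ at points $w_s$. Homomorphisms $\phi$ and $\varphi$ map them to the Weyl superalgebra $\cD$ of $d(p+m)$ bosonic and $d(q+n)$ fermionic oscillators. All definitions are given in Section~\ref{GM}.

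\begin{thm}[{\cite[Theorem 1.1]{CL1}}]\label{main1}
$\phi\big(\Ad\big)=\varphi\big(\As\big)$.
\end{thm}

The two algebras are generated by the coefficients of a column determinant $\cdet\cL_d$ and of a Berezinian $\Ber\cL_\diamondsuit$, respectively. We deduce Theorem~\ref{main1} from a direct comparison of these operators.

\begin{thm}[Theorem~\ref{identity}]\label{main2}
There are nonzero rational functions $f(z)$, $g(z)$ with complex coefficients and elements $C_{rs}\in\cD$ such that
$$
\phi(\cdet\cL_d)\,f(z)=\sum_{r,s}\pz^{\,r}\,C_{rs}\,z^s,\qquad
g(z)\,\varphi(\Ber\cL_\diamondsuit)=\sum_{r,s}\pz^{\,s}\,C_{rs}\,z^r .
$$
\end{thm}

We now compare the proofs. Following \cite{HM, VY}, the proof in \cite{CL1} evaluates the Berezinian of a noncommutative block matrix in two ways. This requires the theory of super Manin matrices: the Manin property of inverses and Schur complements \cite{HM, MR}, the invariance of the Berezinian under permutations \cite[Proposition 3.6]{HM}, and its agreement with the column determinant in the even case \cite[Lemma 8]{CFR}. Moreover, the column determinant that results is not the one defining $\Ad$. A further result, \cite[Proposition 3.3]{CL1}, taken from \cite[Section 4.2]{VY}, is needed to know that it generates the same algebra.

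None of these results is used here. We work with the defining operators, and we quote only textbook properties of the Berezinian over a \emph{supercommutative} algebra. Each operator is built up one factor at a time, and each step produces a first-order correction to the supercommutative answer. For the column determinant, the correction vanishes because two $1$-forms anticommute. For the Berezinian, it vanishes because the numerator in Cramer's rule is unchanged by a column operation.

The plan of comparing two Capelli-type identities comes from \cite{MTV} and \cite{HM}, where identities of the kind in Theorem~\ref{main2} are proved for regular singularities and $p=q=0$. The block matrix and its link with Wick ordering appear in \cite{MTV} and \cite[Proposition 8]{CF}, and the use of Jordan blocks is due to \cite{VY}. Our Proposition~\ref{cdet} is a form of the identity of \cite{MTV}; we prove it by recasting their cancellation argument in the exterior calculus of \cite{NUW, U}. What we believe to be new is the treatment of the Berezinian in Lemma~\ref{cramer} and Proposition~\ref{ber}, which replaces the Manin matrix arguments of \cite{CL1, HM}.

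Section~\ref{Pre} fixes conventions, and Section~\ref{GM} recalls the Gaudin algebras and their actions. The proof is in Section~\ref{duality}.

\vskip 0.3cm
\noindent{\bf Notations.}
The ground field is $\C$, algebras and subalgebras are unital, and $[\cdot,\cdot]$ is the supercommutator. We fix integers $d\ge1$ and $p,q,m,n\ge0$ with $N:=p+q+m+n\ge 1$. Derivatives with respect to odd variables are \emph{right} derivatives unless stated otherwise.

\section{Preliminaries}\label{Pre}

This section collects our conventions on superalgebras, pseudo-differential operators, and Berezinians.

\subsection{The general linear Lie (super)algebra}

Give $\I=\{1,\ldots,N\}$ the parities $(|1|,\ldots,|N|)=(0^p,1^q,0^m,1^n)$. Write $\gls=\gl_{p+m|q+n}$, with matrix units $E^i_j$ ($i,j\in\I$) of parity $|i|+|j|$. The matrix units of $\gld$ are $e_{ab}$. The letters $a,b,c$ denote indices for $\gld$, and these are always even.

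\subsection{Pseudo-differential operators}

For a superalgebra $\cR$, let $\cR\zpz$ be the superalgebra of series $T=\sum c_{rs}z^r\pz^s$ with $c_{rs}\in\cR$ and with the integers $r,s$ bounded above. Here $z$ and $\pz$ are even, commute with $\cR$, and satisfy
\begin{equation}\label{rule}
\pz^sz^r=\sum_{k\ge0}\binom sk\binom rk k!\,z^{r-k}\pz^{s-k}.
\end{equation}
We define $\cR\zw$ in the same way, with commuting variables $z$ and $w$. Rational functions are expanded at infinity.

Let $\langle T\rangle\subseteq\cR$ be the linear span of the coefficients of $T$. Then
\begin{equation}\label{span}
\langle hT\rangle=\langle Th\rangle=\langle T\rangle\quad(0\ne h\in\Cz),\qquad
\Big\langle\sum\pz^s\,c_{rs}\,z^r\Big\rangle=\operatorname{span}\{c_{rs}\}.
\end{equation}
Indeed, each coefficient of $hT$ or $Th$ is a finite linear combination of those of $T$, and $h$ is invertible. The last equality holds because \eqref{rule} is unitriangular.

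\subsection{Column determinants and Berezinians}

The column determinant of a $d\times d$ matrix $M$ is $\cdet M=\sum_\sigma\operatorname{sgn}(\sigma)M_{\sigma(1),1}\cdots M_{\sigma(d),d}$.

Now let $M$ be a square matrix whose indices are ordered and carry parities. Suppose that $M$ is \emph{even}, that is, $M_{\alpha\beta}$ has parity $|\alpha|+|\beta|$. Let $M_{\le k}$ be the submatrix on the indices up to $k$. The principal quasiminors and the Berezinian of $M$ are defined, as in \cite{CL1, HM}, by
$$
d_k(M)=\Big(\big((M_{\le k})^{-1}\big)_{kk}\Big)^{-1},\qquad
\Ber M=\prod_k d_k(M)^{(-1)^{|k|}},
$$
with $k$ increasing from left to right. These inverses exist for all the matrices of series to which we apply the definition. Indeed, each has the form $D(1+S)$, where $D$ is diagonal with entries among $z,\pz,w$, and the entries of $S$ have no positive exponents and no constant term. Geometric series then give the inverses.

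Over a supercommutative algebra, Gauss decomposition shows that $\Ber$ is the usual multiplicative Berezinian \cite{Ber}. It is the determinant if all indices are even. We need two of its standard properties. The first is Schur's formula
\begin{equation}\label{schur}
\Ber\begin{bmatrix}M_1&M_2\\M_3&M_4\end{bmatrix}
=\Ber M_1\cdot\Ber(M_4-M_3M_1^{-1}M_2)=\Ber M_4\cdot\Ber(M_1-M_2M_4^{-1}M_3).
\end{equation}
The second is Jacobi's formula: for an even derivation $\delta$,
\begin{equation}\label{jacobi}
\delta(\Ber M)=\Ber M\cdot\str(M^{-1}\delta M),\qquad\text{where }\ \str M=\sum_\alpha(-1)^{|\alpha|}M_{\alpha\alpha}.
\end{equation}

\section{Gaudin models with irregular singularities}\label{GM}

In this section, we recall the objects in Theorem~\ref{main1} from \cite[Sections 3 and 4]{CL1} and put them in matrix form.

\subsection{Gaudin algebras}

Let $\bxi=(\xi_1,\ldots,\xi_{d'})$ be a composition of $d$, and let $\bga=(\gamma_1,\ldots,\gamma_\ell)$ be a concatenation of compositions of $p$, $q$, $m$, and $n$. Cut $\{1,\ldots,d\}$ into consecutive intervals $\mathbb J_s$ of lengths $\xi_s$, and cut $\I$ into consecutive intervals $\I_s$ of lengths $\gamma_s$. The parity is constant on each $\I_s$. Take any $\w\in\C^{d'}$ and $\z\in\C^\ell$, and set
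$$
A=\bigoplus_{s=1}^{d'}\mathrm J_{\xi_s}(w_s)^t,\qquad B=\bigoplus_{s=1}^{\ell}\mathrm J_{\gamma_s}(z_s),
$$
where $\mathrm J_k(\lambda)$ is the upper triangular $k\times k$ Jordan block with eigenvalue $\lambda$.

Consider the direct sums of Takiff (super)algebras
$$
\gld(\z,\bga)=\bigoplus_{s=1}^{\ell}\gld\otimes\C[t_{z_s}]/(t_{z_s}^{\gamma_s}),\qquad
\gls(\w,\bxi)=\bigoplus_{s=1}^{d'}\gls\otimes\C[t_{w_s}]/(t_{w_s}^{\xi_s}),
$$
and the following matrices of differential operators over their enveloping algebras:
\begin{align*}
\cL_d&=\bigg[\delta_{ab}\pz-A_{ba}-\sum_{s=1}^{\ell}\sum_{k=0}^{\gamma_s-1}\frac{e_{ab}\otimes t_{z_s}^k}{(z-z_s)^{k+1}}\bigg]_{a,b=1,\ldots,d},\\
\cL_\diamondsuit&=\bigg[\delta_{ij}\pz-B_{ij}-(-1)^{|i|}\sum_{s=1}^{d'}\sum_{k=0}^{\xi_s-1}\frac{E^i_j\otimes t_{w_s}^k}{(z-w_s)^{k+1}}\bigg]_{i,j\in\I}.
\end{align*}
By definition, the \emph{Gaudin algebras} $\Ad$ and $\As$ are generated by $\langle\cdet\cL_d\rangle$ and $\langle\Ber\cL_\diamondsuit\rangle$, respectively.

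\subsection{Actions on the Fock space}

The Fock space is the polynomial superalgebra in variables $y^a_r$ of parity $|r|$ and $x^a_i$ of parity $|p+q+i|$, for $1\le a\le d$, $1\le r\le p+q$, and $1\le i\le m+n$. These variables and their (left) derivatives generate the Weyl superalgebra $\cD$. We arrange the generators in an $N\times d$ matrix $\hat X$ and a $d\times N$ matrix $\hat P$:
$$
\hat X_{ra}=(-1)^{|r|}\pa_{y^a_r},\quad \hat P_{ar}=(-1)^{|r|+1}y^a_r,\quad
\hat X_{p+q+i,a}=(-1)^{|p+q+i|}x^a_i,\quad \hat P_{a,p+q+i}=\pa_{x^a_i}.
$$
The entries of $\hat X$ supercommute, as do those of $\hat P$, and
\begin{equation}\label{ccr}
[\hat X_{ia},\hat P_{bj}]=-\delta_{ij}\delta_{ab}\qquad(i,j\in\I).
\end{equation}
In this notation, the maps $\phi:U(\gld(\z,\bga))\to\cD$ and $\varphi:U(\gls(\w,\bxi))\to\cD$ of \cite{CL1} are given by
$$
\phi(e_{ab}\otimes t_{z_s}^k)=\sum_{i:\ i,\,i+k\in\I_s}\hat P_{bi}\hat X_{i+k,a},\qquad
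\varphi(E^i_j\otimes t_{w_s}^k)=(-1)^{|i|}\sum_{a:\ a,\,a+k\in\mathbb J_s}\hat X_{i,a+k}\hat P_{aj}.
$$

To see that they are homomorphisms, note that \eqref{ccr} gives the usual oscillator representation $\rho(E^i_j\otimes e_{ab})=(-1)^{|i|}\hat X_{ia}\hat P_{bj}$ of the Lie superalgebra $\End(\C^{p+m|q+n}\otimes\C^d)$. The map $\rho+\str$ is also a representation, since $\str$ kills supercommutators. With the ranges of summation above, $\phi$ is $\rho+\str$ evaluated on $(\sum_iE^{i+k}_i)\otimes e_{ab}$, and $\varphi$ is $\rho$ evaluated on $E^i_j\otimes\sum_ae_{a+k,a}$. These sums of matrix units are even and multiply exactly as the $t_{z_s}^k$ and the $t_{w_s}^k$ do, which proves the claim.

We apply $\phi$ and $\varphi$ to series coefficientwise. The inverse of $z-\mathrm J_r(\lambda)$ has $(z-\lambda)^{-k-1}$ along its $k$th superdiagonal. Hence $\phi(\cL_d)=\hat K^t$ and $\varphi(\cL_\diamondsuit)=\hat L$, where
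\begin{equation}\label{lax}
\hat K=\pz-A-\hat P(z-B)^{-1}\hat X,\qquad \hat L=\pz-B-\hat X(z-A)^{-1}\hat P.
\end{equation}
From now on, $A$ may be any complex $d\times d$ matrix and $B$ any even complex matrix indexed by $\I$.

\section{A duality for Gaudin models}\label{duality}

In this section, we compute the symbols of $\cdet\hat K^t$ and $\Ber\hat L$ and compare them.

\subsection{Symbols}

Let $\oD$ be the polynomial superalgebra in variables $X_{ia}$ and $P_{ai}$ of parity $|i|$. Define a linear map $\cQ:\oD\to\cD$ as follows: write a monomial with all the $P$'s to the left of all the $X$'s, and put a hat on each factor. Extend it to $\cQ:\oD\zw\to\cD\zpz$ by
$$
\cQ\Big(\sum c_{rs}z^rw^s\Big)=\sum\pz^s\,\cQ(c_{rs})\,z^r .
$$
The relations $[z,\pz]=-1$ and \eqref{ccr} give the rules for right multiplication:
\begin{align}
\cQ(F)\,h(z)&=\cQ\big(Fh(z)\big),&\cQ(F)\,\hat X_{ia}&=\cQ(FX_{ia}),\label{free}\\
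\cQ(F)\,\pz&=\cQ\Big(Fw-\frac{\pa F}{\pa z}\Big),&\cQ(F)\,\hat P_{ai}&=\cQ\Big(FP_{ai}-\frac{\pa F}{\pa X_{ia}}\Big),\label{corr}
\end{align}
where $h\in\Cz$. Put
$$
Z=\begin{bmatrix}z-A&P\\X&w-B\end{bmatrix},\qquad \Delta(z,w)=\Ber Z,\qquad f(z)=\Ber(z-B),\qquad g(z)=\det(z-A).
$$
The indices of $Z$ are the $d$ even indices $a$, followed by those of $\I$. By \eqref{schur},
\begin{equation}\label{classical}
\Delta(z,w)=g(z)\Ber\big(w-B-X(z-A)^{-1}P\big)=f(w)\det\big(z-A-P(w-B)^{-1}X\big).
\end{equation}

\subsection{The column determinant}

\begin{prop}\label{cdet}
$\cdet(\hat K^t)\,f(z)=\cQ\big(\Delta(w,z)\big)$.
\end{prop}

\begin{proof}
Let $R=(z-B)^{-1}$ and $K=w-A-PRX$. By \eqref{classical}, $\Delta(w,z)=\det K\cdot f(z)$. In view of \eqref{free}, it suffices to show that $\cdet\hat K^t=\cQ(\det K)$.

Let $\theta$ be a column of exterior generators $\theta_1,\ldots,\theta_d$. They anticommute among themselves and commute with everything else, and we extend $\cQ$ linearly over them. Set $\omega_b=(K\theta)_b$ and $\hat\omega_b=(\hat K\theta)_b$, so that
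$$
\omega_1\cdots\omega_d=\det K\cdot\theta_1\cdots\theta_d,\qquad
\hat\omega_1\cdots\hat\omega_d=\cdet\hat K^t\cdot\theta_1\cdots\theta_d .
$$
By \eqref{free} and \eqref{corr},
$$
\cQ(F)\,\hat\omega_b=\cQ(F\omega_b+D_bF),\qquad\text{where}\quad
D_bF=-\frac{\pa F}{\pa z}\,\theta_b+\sum_{i\in\I}\frac{\pa F}{\pa X_{ib}}\,(RX\theta)_i .
$$
Since $dR/dz=-R^2$, we have $\pa\omega_c/\pa z=(PR^2X\theta)_c$. Also $\pa\omega_c/\pa X_{ib}=-(PR)_{ci}\theta_b$. Therefore
$$
D_b\omega_c=-(PR^2X\theta)_c\,\theta_b-\theta_b\,(PR^2X\theta)_c=0 .
$$
As $\omega_c$ is linear in $\theta$ with even coefficients, $D_b(F\omega_c)=F\,D_b\omega_c-(D_bF)\,\omega_c$. So $D_b$ kills every product of $\omega$'s. Induction on $b$ now gives $\hat\omega_1\cdots\hat\omega_b=\cQ(\omega_1\cdots\omega_b)$, and $b=d$ is the required identity.
\end{proof}

\subsection{The Berezinian}

Let $M$ be an even matrix whose entries are independent supercommuting variables. Let $k$ be its last index, let $M'$ be $M$ without its last row and column, and let $G=M^{-1}$. Define a row vector $v$ by
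$$
v_\beta=\Theta\,G_{k\beta},\qquad\text{where}\quad
\Theta=\begin{cases}\Ber M&\text{if $k$ is even},\\ \Ber M'&\text{if $k$ is odd}.\end{cases}
$$
Since $\Ber M=\Ber M'\cdot d_k(M)^{(-1)^{|k|}}$ and $d_k(M)=G_{kk}^{-1}$, we have
\begin{equation}\label{row}
vM=(0,\ldots,0,\Theta),\qquad
v_k=\begin{cases}\Ber M'&\text{if $k$ is even},\\ \Ber M&\text{if $k$ is odd}.\end{cases}
\end{equation}
In the purely even case, $v$ is the last row of the adjugate matrix. For a column $u$, the product $vu$ is then the determinant of $M$ with its last column replaced by $u$, and this does not change when a multiple of $u$ is added to a column of $M$. The proof of the next lemma checks that the same invariance holds in the super case.

\begin{lem}\label{cramer}
For every even index $a$ and every index $j\ne a$,
$$
\frac{\pa v_j}{\pa M_{aa}}+\frac{\pa v_a}{\pa M_{ja}}=0 .
$$
\end{lem}

\begin{proof}
Adjoin a variable $\epsilon$ of parity $|j|$. Let $u$ be the column with $u_a=1$, $u_j=\epsilon$, and all other entries zero. Consider the even derivation
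$$
\delta F=\frac{\pa F}{\pa M_{aa}}+\frac{\pa F}{\pa M_{ja}}\,\epsilon .
$$
The $a$th column of $\delta M$ is $u$, and the other columns vanish. Put $\eta=Gu$, so that $\eta_\alpha$ has parity $|\alpha|$. From \eqref{jacobi} and $\delta G=-G(\delta M)G$, we get
$$
\delta(\Ber M)=\Ber M\cdot\eta_a,\qquad \delta\eta_k=-\eta_k\eta_a,\qquad \delta G_{kk}=-\eta_kG_{ak}.
$$
Hence $\delta(\Ber M\cdot\eta_k)=0$. If $k$ is even, then $vu=\Ber M\cdot\eta_k$, so $\delta(vu)=0$. If $k$ is odd, then $vu=\Ber M\cdot\eta_k\,G_{kk}^{-1}$, and
$$
\delta(vu)=\Ber M\cdot G_{kk}^{-2}\,\eta_k^2\,G_{ak}=0
$$
because $\eta_k$ is odd. In both cases $\delta(v_a+v_j\epsilon)=0$. Taking the coefficient of $\epsilon$ proves the lemma.
\end{proof}

These are identities between rational functions of the entries of $M$. They may be specialized to any even matrix over a supercommutative algebra for which $M$ and $M'$ are invertible.

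\begin{prop}\label{ber}
$g(z)\Ber\hat L=\cQ\big(\Delta(z,w)\big)$.
\end{prop}

\begin{proof}
For $k\in\I$, put $\Delta_k=\Ber Z_{\le k}$, and put $\Delta_0=g(z)$. Then $\cQ(\Delta_0)=g(z)$ and $\Delta_N=\Delta(z,w)$, so it suffices to prove that
\begin{equation}\label{step}
\cQ(\Delta_{k-1})\,d_k(\hat L)^{(-1)^{|k|}}=\cQ(\Delta_k)\qquad(k\in\I).
\end{equation}
Take $M=Z_{\le k}$, with $v$ and $\Theta$ as above, and let
$$
\hat M=\begin{bmatrix}z-A&\hat P\\ \hat X&\pz-B\end{bmatrix}_{\le k}.
$$
We claim that $\cQ(v)\hat M=\cQ(vM)$. In the first $d$ columns, this follows from \eqref{free}. In a column $j\in\I$, the rules \eqref{corr} give
$$
\big(\cQ(v)\hat M\big)_j=\cQ\bigg((vM)_j-\frac{\pa v_j}{\pa z}-\sum_{a=1}^d\frac{\pa v_a}{\pa X_{ja}}\bigg).
$$
The variable $z$ enters $M$ only through the entries $M_{aa}=z-A_{aa}$, and $X_{ja}$ enters only as $M_{ja}$. So the correction is $-\sum_{a=1}^d(\pa v_j/\pa M_{aa}+\pa v_a/\pa M_{ja})$, which is zero by Lemma~\ref{cramer}. This proves the claim.

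By \eqref{row}, it follows that $\cQ(v)=(0,\ldots,0,\cQ(\Theta))\,\hat M^{-1}$. The Schur complement of $z-A$ in $\hat M$ is $\hat L_{\le k}$, so the lower right block of $\hat M^{-1}$ is $(\hat L_{\le k})^{-1}$. Comparing last components, we obtain
$$
\cQ(v_k)=\cQ(\Theta)\,d_k(\hat L)^{-1}.
$$
The pair $(v_k,\Theta)$ is $(\Delta_{k-1},\Delta_k)$ for even $k$ and $(\Delta_k,\Delta_{k-1})$ for odd $k$. In either case, this is \eqref{step}.
\end{proof}

\subsection{The duality of $(\gld,\gl_{p+m|q+n})$}

\begin{thm}\label{identity}
Write $\Delta(z,w)=\sum c_{rs}z^rw^s$ and $C_{rs}=\cQ(c_{rs})$. Then
$$
\phi(\cdet\cL_d)\,f(z)=\sum_{r,s}\pz^{\,r}\,C_{rs}\,z^s,\qquad
g(z)\,\varphi(\Ber\cL_\diamondsuit)=\sum_{r,s}\pz^{\,s}\,C_{rs}\,z^r .
$$
\end{thm}

\begin{proof}
Homomorphisms preserve products and inverses, so $\phi(\cdet\cL_d)=\cdet\hat K^t$ and $\varphi(\Ber\cL_\diamondsuit)=\Ber\hat L$ by \eqref{lax}. Now apply Propositions~\ref{cdet} and~\ref{ber}.
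\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{identity} and \eqref{span},
$$
\phi\big(\langle\cdet\cL_d\rangle\big)=\operatorname{span}\{C_{rs}\}=\varphi\big(\langle\Ber\cL_\diamondsuit\rangle\big).
$$
This subspace of $\cD$ generates both $\phi\big(\Ad\big)$ and $\varphi\big(\As\big)$.
\end{proof}

The two remarks below are not needed for the proof. They show that the other duality statements of \cite{CL1} are also covered.

\begin{rem}
The duality for classical Gaudin models \cite[Theorem 1.2]{CL1} is the supercommutative identity \eqref{classical} with $z$ and $w$ interchanged. Thus the coefficients $c_{rs}$ generate the common classical algebra, and their orderings $\cQ(c_{rs})$ generate the common quantum algebra.
\end{rem}

\begin{rem}
The intermediate identity \cite[Theorem 4.4]{CL1} reads
$$
f(\pz)\cdet\big(z-A-\hat P(\pz-B)^{-1}\hat X\big)=g(z)\Ber\hat L .
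$$
It follows from the mirror image of the proof of Proposition~\ref{cdet}. Let $R=(w-B)^{-1}$, let $\theta$ be a row, and put $\omega_b=(\theta(z-A-PRX))_b$ and $\hat\omega_b=\cQ(\omega_b)$. Then $\hat\omega_b\,\cQ(F)=\cQ(\omega_bF+D_bF)$, where now
$$
D_bF=-\theta_b\frac{\pa F}{\pa w}+\sum_{i\in\I}(\theta PR)_i\frac{\pa F}{\pa P_{bi}}
$$
with left derivatives. We have $D_b\omega_c=-\theta_b(\theta PR^2X)_c-(\theta PR^2X)_c\theta_b=0$, so $\hat\omega_1\cdots\hat\omega_d=\cQ(\omega_1\cdots\omega_d)$ as before. Since $f(\pz)\cQ(F)=\cQ(f(w)F)$, the left-hand side of the identity is $\cQ(\Delta(z,w))$ by \eqref{classical}. So is the right-hand side, by Proposition~\ref{ber}.
\end{rem}

\end{document}
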